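# Linear degree bounds for section rings of ℚ-divisors on curves, and a counterexample to stability of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Dorney bounded the degrees of the generators and relations of the section ring of a ℚ-divisor $D$ on $\mathbb P^1$ by least common multiples of its denominators. We show that if $D$ is supported at $n\ge2$ points and has largest denominator $q$, the ring is generated in degrees at most $q+(2n-2)/\deg D$, with relations in at most twice that degree. The constant $2n-2$ cannot be replaced by anything smaller than $2n-4$. We prove corresponding bounds for all higher syzygies, in every genus and characteristic. We also disprove O'Dorney's conjecture that, for at most five points, the degrees of the minimal relations do not depend on the points.

## 1. Introduction

Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$. Let $D$ be a ℚ-divisor of degree $\delta>0$, and put
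$$S=S_D=\bigoplus_{d\ge0}H^0(X,\lfloor dD\rfloor).$$
Choose distinct points $P_1,\dots,P_n$, with $n\ge1$, outside which $D$ is integral. Let $q_i\ge1$ be the denominator of the coefficient $\alpha_i$ of $P_i$, and set
$$q=\max_i q_i,\qquad \sigma=\sum_i\Big(1-\frac1{q_i}\Big),\qquad \ell=\operatorname{lcm}_j q_j,\qquad \ell_i=\operatorname{lcm}_{j\ne i}q_j .$$

Write $S=R/J$, where $R$ is the graded polynomial ring on a minimal set of homogeneous generators. Let $\mathfrak n\subset R$ and $\mathfrak m\subset S$ be the homogeneous maximal ideals. Let $\beta_0$ be the largest degree of a minimal generator. For $p\ge1$, let $\beta_p$ be the top degree of $\operatorname{Tor}^R_p(S,k)$, or $-\infty$ if this module is zero. Thus $\beta_1$ is the largest degree of a minimal relation.

### Previous results

For an arbitrary divisor $D=\sum_{i=1}^n\alpha_iP_i$ on $\mathbb P^1$ with $n\ge2$, O'Dorney [OD, Theorem 8] proved
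$$\beta_0<\sum_i\ell_i,\qquad \beta_1<\max\Big\{\ell+\sum_i\ell_i,\ 2\sum_i\ell_i\Big\}.\tag{1}$$
He suggested that there might be a tighter bound in terms of $1/\delta$ and the $q_i$. Over $\mathbb C$, with at least three fractional points, Némethi and Okuma [NO, §4.1] had obtained
$$\beta_0\le 2\ell+(\sigma-2)/\delta.\tag{2}$$
Landesman, Ruhm and Zhang [LRZ2] extended (1) to projective spaces. To my knowledge, (1) and (2) are the best published bounds for arbitrary $D$ on $\mathbb P^1$. They can be exponentially large in $n$ even when $q$ and $1/\delta$ are polynomially bounded.

Bounds free of least common multiples are known for special classes of divisors:

- divisors on $\mathbb P^1$ with at most two points [OD], and effective divisors on $\mathbb P^1$ [LRZ2], where $\beta_0\le q$ and $\beta_1\le 2q$;
- effective divisors in genus one [CFO];
- log canonical divisors [VZB] and log spin canonical divisors [LRZ1] of stacky curves.

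### New results

Define
$$\tau=\begin{cases}\max\{1,\sigma-1\}&\text{if }g=0,\\ 2g+\sigma&\text{if }g\ge1,\end{cases}\qquad\qquad G=q+\frac{2\tau}{\delta}.$$

**Theorem 1.** *For every $X$ and $D$ as above and every $p\ge0$,*
$$\beta_p\le(p+1)\,G .$$
*In particular, on $\mathbb P^1$ with $n\geq 2$,*
$$\beta_0\le q+\frac{2n-2}{\deg D},\qquad \beta_1\le 2q+\frac{4n-4}{\deg D}.$$
*In positive genus, $G<q+(4g+2n)/\deg D$.*

For example, take $D=-P_1+\sum_{i=1}^{10}\frac1{q_i}P_i$ on $\mathbb P^1$, where the $q_i$ are the first ten primes. The bounds in (1) and (2) all exceed $9\cdot10^9$. Theorem 1 gives $\beta_0\le56$ and $\beta_1\le113$.

The coefficient of $1/\delta$ in the generator bound is optimal up to an additive $2$ in genus zero, and up to an additive $4$ in positive genus.

**Theorem 2.**

(a) *Fix $n\ge3$ and $\varepsilon>0$. There is an $n$-point divisor on $\mathbb P^1$ with $q\delta<\varepsilon$ and $\beta_0>(2n-4-\varepsilon)/\delta$. If $n\ge4$, one can also arrange $\beta_1>2(2n-4-\varepsilon)/\delta$.*

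(b) *Fix $X$ of genus $g\ge1$, points $P_1,\dots,P_n$, and $\varepsilon>0$. There is a divisor, integral outside these points, with $\beta_0>q+(4g+2n-4-\varepsilon)/\delta$.*

(c) *One always has $\beta_0\ge q$. For each $q\ge2$ there is a divisor on $\mathbb P^1$ with $\beta_0=\lfloor G\rfloor=q$ and $\beta_1=\lfloor2G\rfloor=2q$.*

When $\delta$ is close to its least possible value $1/\ell$, the older bounds can be smaller than $G$. The next theorem covers that range.

**Theorem 3.** *Let $D=\sum_{i=1}^n\alpha_iP_i$ on $\mathbb P^1$, and let $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$. Put*
$$\Omega=\max\Big\{\max_{i\in I}\ell_i,\ \ \sum_{i\in I}\ell_i+\frac{\sigma-|I|}{\delta}\Big\}.$$
*Then $\beta_p\le\Omega+p\max\{\Omega,1/\delta\}$ for all $p\ge0$.*

Since $1/\delta\le\ell$ and $\sigma<n$, the case $|I|=n$ implies (1), and the case $|I|=2$ implies (2). So Theorems 1 and 3 together are never weaker than the previous general bounds. For the special classes listed above, the earlier theorems can have better constants.

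Our last result concerns dependence on the points. For $n\le5$ points on $\mathbb P^1$, the number of minimal generators in each degree depends only on the $\alpha_i$ [NO, OD]. O'Dorney conjectured the same for minimal relations [OD, Conjecture 20(a)]. He also conjectured, for all $n$, that the relation degrees are constant outside the locus where generator degrees can jump [OD, Conjecture 20(b)]. For $n=5$ that locus contains no configuration of distinct points. Both statements are false.

**Theorem 4.** *For every sufficiently large odd $N$ there are $\alpha\in\mathbb Q^5$ with positive sum and an integer $\nu\ge0$ with the following property. Over any $k$, let $P_5=\infty$ and let $P_i=p_i\in k$ be distinct for $1\le i\le4$. Then, for $D=\sum\alpha_iP_i$, the number of minimal relations of $S_D$ in degree $6N(3N-1)(3N-2)$ is*
$$\begin{cases}\nu+1&\text{if }p_1+p_2=p_3+p_4,\\ \nu&\text{otherwise.}\end{cases}$$

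The configuration $(0,1,2,4,\infty)$, taken in characteristics $0$ and $5$, shows that this number also depends on the characteristic.

I do not determine the exact constants in the gaps between Theorems 1 and 2. I also leave open the stability of minimal relations for three or four points.

## 2. Reduction to Koszul homology

Write $H_p(x;S)$ for the graded Koszul homology of a sequence $x$ of homogeneous elements. The following lemma lets us work with a sequence that need not generate $S$.

**Lemma 5.** *Let $0<a\le b$, and let $x$ be a finite sequence of homogeneous elements of $S$ with degrees in $(0,a]$. Suppose $H_p(x;S)_d=0$ whenever $p\ge0$ and $d>a+pb$. Then $\beta_p\le a+pb$ for all $p\ge0$.*

*Proof.* For $d>a$, the vanishing of $H_0$ gives $S_d=(x)_d\subseteq\mathfrak m^2$. Hence $\beta_0\le a$.

Let $y$ be homogeneous of degree $e\in(0,a]$. The exact sequence
$$H_p(x;S)_d\to H_p(x,y;S)_d\to H_{p-1}(x;S)_{d-e}$$
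shows that the hypothesis persists when $y$ is appended to $x$. We may therefore append a minimal generating set $z$ of $S$.

Every entry of $x$ lies in the ideal $(z)$. So the Koszul complex of $(x,z)$ is isomorphic to that of $z$ tensored with an exterior algebra having zero differential. Thus $\operatorname{Tor}_p^R(S,k)=H_p(z;S)$ is a graded direct summand of $H_p(x,z;S)$. ∎

## 3. Proof of Theorem 1

We use the kernel-bundle method of Green and Lazarsfeld, including the device of filtering a kernel bundle by line bundles (see [L]). We apply it on a root stack, to one low-degree piece of $S$ for each point $P_i$.

### 3.1. The root stack

Call a ℚ-divisor *admissible* if its coefficient at each $P_i$ lies in $\frac1{q_i}\mathbb Z$ and its other coefficients are integers. For admissible $E$,
$$\deg\lfloor E\rfloor\ge\deg E-\sigma.\tag{3}$$

Let $\pi:\mathcal X\to X$ be the root stack of order $q_i$ at each $P_i$ [C]. Over the local ring at $P_i$, with uniformizer $z$, coherent sheaves on $\mathcal X$ are finite $\mathbb Z/q_i$-graded modules over the discrete valuation ring $\mathcal O_{X,P_i}[y]/(y^{q_i}-z)$. The functor $\pi_*$ takes the degree-zero part, so it is exact in every characteristic.

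Each admissible $E$ defines a line bundle $\mathcal O(E)$ on $\mathcal X$, and $H^j(\mathcal X,\mathcal O(E))=H^j(X,\lfloor E\rfloor)$. By (3),
$$H^1(\mathcal X,\mathcal O(E))=0\quad\text{if }\deg E>2g-2+\sigma.\tag{4}$$
All sheaves in this section are on $\mathcal X$. Minima and maxima of divisors are taken coefficientwise.

**Lemma 6.** *Let $Y_0,\dots,Y_r$ be effective admissible divisors, and put $Z_j=\min(Y_0,\dots,Y_j)$. The sum map $\bigoplus_j\mathcal O(-Y_j)\to\mathcal O$ has image $\mathcal O(-Z_r)$. Its kernel has a filtration with successive quotients*
$$\mathcal O\big(-\max(Y_j,Z_{j-1})\big)=\mathcal O(-Y_j-Z_{j-1}+Z_j),\qquad 1\le j\le r.$$

*Proof.* The summands with indices $0,\dots,j$ have image $\mathcal O(-Z_j)$. Let $K_j$ be the kernel on these summands. Projection to the last summand identifies $K_j/K_{j-1}$ with $\mathcal O(-Y_j)\cap\mathcal O(-Z_{j-1})$. ∎

### 3.2. The kernel bundle

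Let $c_i$ be the least multiple of $q_i$ with $c_i\delta>\tau$. Then
$$\tau<c_i\delta\le\tau+q\delta.\tag{5}$$
By (3), the integer $\deg\lfloor c_iD\rfloor$ is at least $0$ if $g=0$, and at least $2g+1$ if $g\ge1$. So $\lfloor c_iD\rfloor$ is base point free. Putting $F_i=c_iD-\lfloor c_iD\rfloor$, evaluation gives exact sequences
$$0\to M_i\to S_{c_i}\otimes\mathcal O(-c_iD)\to\mathcal O(-F_i)\to0.\tag{6}$$

Each $F_i$ is supported on $\{P_1,\dots,P_n\}$ and has coefficient zero at $P_i$. Hence $\min_iF_i=0$, and
$$\mathcal E=\bigoplus_iS_{c_i}\otimes\mathcal O(-c_iD)\longrightarrow\mathcal O$$
is surjective. Its kernel $M$ fits into an exact sequence
$$0\to\bigoplus_iM_i\to M\to M'\to0,\qquad M'=\ker\Big(\bigoplus_i\mathcal O(-F_i)\to\mathcal O\Big).\tag{7}$$

**Lemma 7.** *The bundle $M'$ is filtered by line bundles of degree at least $-\sigma$. The bundle $M$ is filtered by line bundles of degree at least $-\mu$, where $\mu=\tau+q\delta+g+1$.*

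*Proof.* Every $F_i$ is at most $\sum_j(1-1/q_j)P_j$, which has degree $\sigma$. The claim for $M'$ follows from Lemma 6. Since $\sigma\le\mu$, it remains to treat each $M_i$.

Write $c=c_i$ and fix a point $P\in X$. Choose a basis $s_0,\dots,s_r$ of $S_c$ with strictly decreasing orders at $P$. Apply Lemma 6 to the divisors $Y_j=\operatorname{div}(s_j)+cD$, each of degree $c\delta$.

The divisor $cD-Z_j$ is integral, and $s_0,\dots,s_j$ are sections of it. Conversely, each of its sections lies in $S_c$ and has order at least $\operatorname{ord}_Ps_j$ at $P$. So it is a combination of $s_0,\dots,s_j$. Thus $h^0(cD-Z_j)=j+1$, and by Riemann–Roch
$$j\le\deg(cD-Z_j)\le j+g.$$
Therefore $\deg Z_{j-1}-\deg Z_j\le g+1$. The quotients in Lemma 6 have degree at least $-c\delta-g-1$, which is at least $-\mu$ by (5). ∎

### 3.3. Vanishing

Let $x$ be the concatenation of bases of $S_{c_1},\dots,S_{c_n}$, with repetitions allowed. Its entries have degree at most $G$.

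The degree-$d$ part of the Koszul complex of $x$ is $H^0(\bigwedge^\bullet\mathcal E\otimes\mathcal O(dD))$. The exact sequences
$$0\to\textstyle\bigwedge^{p+1}M\to\bigwedge^{p+1}\mathcal E\to\bigwedge^pM\to0$$
therefore give injections
$$H_p(x;S)_d\hookrightarrow H^1\big(\textstyle\bigwedge^{p+1}M\otimes\mathcal O(dD)\big).$$
By Lemma 5 with $a=b=G$, it suffices to show that the right side vanishes for $d>(p+1)G$.

By Lemma 7, the bundle $\bigwedge^{p+1}M\otimes\mathcal O(dD)$ is filtered by line bundles of degree at least
$$d\delta-(p+1)\mu>(p+1)(\tau-g-1).$$

*Case $g=0$.* We have $\tau-1\ge\max\{0,\sigma-2\}$. So $(p+1)(\tau-1)\ge\sigma-2$, and (4) applies.

*Case $g\ge1$, $p\ge1$.* We have $(p+1)(g-1+\sigma)\ge2g-2+\sigma$, and (4) applies.

*Case $g\ge1$, $p=0$.* Since $d\delta-\sigma>2\tau-\sigma>2g-2+\sigma$, Lemma 7 and (4) give $H^1(M'(dD))=0$.

Both $c_i\delta$ and $(d-c_i)\delta$ exceed $\tau$. So $\lfloor c_iD\rfloor$ and $\lfloor(d-c_i)D\rfloor$ have degree at least $2g+1$. Mumford's theorem [M, Theorem 6] says that $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective for line bundles on $X$ with $\deg L_1\ge2g+1$ and $\deg L_2\ge2g$. Now
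$$\lfloor dD-F_i\rfloor=\lfloor c_iD\rfloor+\lfloor(d-c_i)D\rfloor.$$
Hence (6), twisted by $dD$, is exact on global sections. Its middle term has no $H^1$, so $H^1(M_i(dD))=0$. By (7), $H^1(M(dD))=0$.

This proves Theorem 1. ∎

The case $p=0$ also shows that
$$S_d=\sum_iS_{c_i}S_{d-c_i}\qquad\text{for }d>G.\tag{8}$$

The following consequence answers [LRZ1, Question 8.2], which is motivated by modular forms of fractional weight.

**Corollary 8.** *Let $K=K_X+\Delta+\sum(1-1/e_i)P_i$ have positive degree, where the $e_i$ are positive integers and $\Delta$ is effective and integral. Suppose $q_i\mid e_i$ for all $i$, and $hD\sim K$ for a positive integer $h$. Then $\beta_p\le(p+1)(\max_ie_i+86h)$.*

*Proof.* Put $\chi=\deg K=h\delta$. If $g=0$, then $\tau\le\chi+1$, and $\chi\ge1/42$ by Hurwitz's classical bound. If $g\ge1$, then $\tau\le\chi+2$ and $\chi\ge1/2$. In both cases $\tau/\delta\le43h$. ∎

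## 4. Proof of Theorem 2

Say that a nonzero $y\in S_d$ *vanishes at* $P$ if $P$ occurs in $\operatorname{div}(y)+dD$. An element not vanishing at $P_i$ has degree divisible by $q_i$. If such an element lies in $\mathfrak m^2$, its degree is the sum of the degrees of two elements of $\mathfrak m$ that do not vanish at $P_i$.

**(a)** Take an integer $b\ge2$ and put $h=(n-2)b$. Take an integer $Q\ge2h$ and a prime $q\equiv1\pmod{bQ}$. Set
$$\eta=\frac1b-\frac{n-2}Q>0,\qquad D=-\frac{(q-1)\eta}{q}P_1+\frac1bP_2-\frac1Q(P_3+\dots+P_n).$$
The number $(q-1)\eta$ is an integer strictly between $0$ and $q$. So $q_1=q$ is the largest denominator, and $q\delta=\eta<1/b$. For $1\le j\le Q$,
$$\deg\lfloor jqD\rfloor=\lfloor j/b\rfloor-(n-2).$$
Thus $S_{jq}=0$ for $0<j<h$. On the other hand, in degree $d=(2h-1)q$ there is an element $y$ not vanishing at $P_1$. By the observation above, $y\notin\mathfrak m^2$, so $\beta_0\ge d$. As $Q\to\infty$,
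$$d\delta=(2h-1)\eta\to 2n-4-1/b.$$
Taking $b$ and then $Q$ large proves the generator statement.

Let $n\ge4$. Since $\tau\le n-1$ and $2n-4\ge n$, for large $b$ and $Q$ we have $c_i<d$ for all $i$, and $2d>G$. Choose the minimal generators so that $y$ is the image of a variable $Y\in R$.

By (8), $J$ contains an element $Y^2-\sum_j u_jv_j$, where $u_j,v_j$ are homogeneous and $0<\deg u_j<d$. No product $u_jv_j$ contains the monomial $Y^2$. So this relation does not lie in $\mathfrak n^3\supseteq\mathfrak nJ$, and $\beta_1\ge2d$.

**(b)** Fix $Q\ge2$ and put $T=(1-1/Q)\sum_{i\ge2}P_i$. Take a large prime $q\equiv1\pmod Q$. The divisor $E=K_X+P_1-(q-1)T$ is integral. Its degree $a$ satisfies
$$Qa\equiv Q(2g-1)+(Q-1)(n-1)\pmod q,$$
so $q\nmid a$ for large $q$.

Since $\operatorname{Pic}^0X$ is divisible, there is an integral divisor $D_0$ with $qD_0\sim E-aP_1$. Put $D=D_0+\frac aqP_1+T$. Then $qD\sim K_X+P_1+T$.

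The linear system $|K_X+P_1|$ has a base point at $P_1$, so all nonzero elements of $S_q$ vanish there. The divisor $\lfloor3qD\rfloor$ has degree at least $6g-3\ge2g$, so some element of $S_{3q}$ does not vanish at $P_1$. That element is not in $\mathfrak m^2$. Hence
$$\beta_0\ge3q=q+\frac{2q\delta}{\delta},\qquad 2q\delta=4g-2+2(n-1)(1-1/Q).$$
Take $Q$ large.

**(c)** For each $i$, some element of $\mathfrak m$ does not vanish at $P_i$, so some generator does not. Its degree is divisible by $q_i$. Thus $\beta_0\ge q$.

For $D=(4+\frac1q)P_1+\frac1qP_2$ we have $\tau=1$ and $G<q+\frac12$. In the minimal presentation of [OD, Theorem 6], the generators are ordered by slope, and each pair of nonadjacent generators gives a minimal relation in the degree of their product. Here the two extreme generators are nonadjacent and have degree $q$. So $\beta_0=q$ and $\beta_1=2q$. ∎

## 5. Monomials, and the proof of Theorem 3

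From now on $X=\mathbb P^1$ and $D=\sum\alpha_iP_i$. We recall the monomial description of $S$ used in [NO] and [OD].

Let $V=H^0(\mathcal O(1))$, and let $0\ne t_i\in V$ vanish at $P_i$. Write $e_i$ for the standard basis vectors of $\mathbb R^n$, and put $|v|=\sum v_i$. Inequalities between vectors are coordinatewise. Set
$$\Lambda_0=\{v\in\mathbb Z^n:|v|=0\},\qquad\Lambda=\Lambda_0+\mathbb Z\alpha,\qquad\Sigma=\Lambda\cap\mathbb R_{\ge0}^n.$$
A vector $v\in d\alpha+\Lambda_0$ has *degree* $d$. If also $v\ge0$, it defines $t^v=\prod t_i^{\,v_i-d\alpha_i}\in S_d$. We have $t^vt^{v'}=t^{v+v'}$.

Let $f$ be the vector of fractional parts of $d\alpha$, and let $r=\deg\lfloor dD\rfloor$. The degree-$d$ elements of $\Sigma$ are the vectors $f+a$ with $a\in\mathbb N^n$ and $|a|=r$. There is an isomorphism
$$S_d\cong\operatorname{Sym}^rV,\qquad t^{f+a}\mapsto\prod t_i^{a_i},\tag{9}$$
where both sides are zero if $r<0$.

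*Proof of Theorem 3.* The vector $\ell_i\alpha-\ell_i\delta e_i$ has sum zero and integer entries outside position $i$, so it lies in $\Lambda_0$. Hence $\ell_i\delta e_i\in\Sigma$ has degree $\ell_i$. Let $y_i\in S_{\ell_i}$ be its monomial. The polynomial ring $T=k[Y_i:i\in I]$ acts on $S$ by $Y_i\mapsto y_i$.

For $j\ge0$, let $N_j$ be the graded vector space whose degree-$d$ part has as basis the vectors
$$v\in d\alpha+\mathbb Z^n\quad\text{with}\quad v\ge0,\quad|v|=d\delta-j,\quad v_i<1\ \text{ for }i\notin I.$$
Let $Y_i$ act by adding $\ell_i\delta e_i$. Then $N_j$ is a free $T$-module, with basis the vectors that also satisfy $v_i<\ell_i\delta$ for all $i\in I$. Both $v_i$ and $\ell_i\delta$ lie in $\frac1{q_i}\mathbb Z$. So the degree $d$ of such a basis vector satisfies
$$d\delta=j+|v|\le j+\sum_{i\in I}\Big(\ell_i\delta-\frac1{q_i}\Big)+\sum_{i\notin I}\Big(1-\frac1{q_i}\Big)\le j+\Omega\delta.$$

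Writing $v=f+a$ identifies $(N_j)_d$ with the forms of degree $r-j$ in variables $z_i$, $i\in I$. Multiplication by $z_i$ becomes the $T$-linear, degree-preserving map $N_j\to N_{j-1}$ given by $v\mapsto v+e_i$.

Let $K$ be the kernel of the surjection $\bigoplus_{i\in I}kz_i\to V$, $z_i\mapsto t_i$. The Koszul complex on $K$ resolves $\operatorname{Sym}V$ over $k[z_i:i\in I]$. Taking its degree-$r$ strand for each $d$ and using (9), we obtain a free $T$-resolution
$$\cdots\to\textstyle\bigwedge^2K\otimes N_2\to K\otimes N_1\to N_0\to S\to0.$$
Thus $H_p((y_i)_{i\in I};S)=\operatorname{Tor}_p^T(S,k)$ vanishes in degrees above $\Omega+p/\delta$. Apply Lemma 5 with $a=\Omega$ and $b=\max\{\Omega,1/\delta\}$. ∎

## 6. Proof of Theorem 4

We construct the lattice $\Lambda$ first and recover $\alpha$ from it. We then count relations by connected components of factorizations, as is customary for toric ideals. The count reduces to a linear system expressing Desargues' involution theorem for a trapezoid and its diagonals.

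Throughout, $N$ is odd and sufficiently large. All estimates concern vectors in $\mathbb R^5$, so they are independent of $k$ and of the points.

### 6.1. The divisor

Put $s=3N-1$ and $s'=3N-2$, and let
$$F=(18,6,18,6,5)+\tfrac12(1,1,1,1,1),\qquad f=\frac F{18N},\qquad m_i=f+e_i\quad(1\le i\le5).$$
Define $A,W,C,C',B\in\mathbb Q^5$ successively by
$$\begin{gathered}NA=m_1+m_3,\qquad 2W=m_5-A,\\ sC=m_1+m_4+W,\qquad s'C'=m_2+m_3+W,\qquad 3B=A+C+C'.\end{gathered}\tag{10}$$

Let $\Lambda$ be the group generated by these five vectors and the $m_i$. Equations (10) express $A,m_3,m_5,m_4,m_2$ as integer combinations of $B,C,C',W,m_1$. The $m_i$ are linearly independent. So $B,C,C',W,m_1$ is a basis of $\Lambda$, and (10) is a presentation of $\Lambda$. Also $\Lambda$ contains $\Lambda_0$, which is generated by the differences $m_i-m_j$.

**Lemma 9.** *The group $\Lambda/\Lambda_0$ is infinite cyclic, and the common class of the $m_i$ is $6Nss'$ times a generator.*

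*Proof.* In the quotient every $m_i$ equals $A+2W$. So the quotient is generated by $A,W,C,C',B$, subject to
$$(N-2)A=4W,\qquad sC=2A+5W,\qquad s'C'=2A+5W,\qquad3B=A+C+C'.$$
Adjoining to $\mathbb Z\gamma$ an element $x$ with $ax=b\gamma$, where $\gcd(a,b)=1$, gives an infinite cyclic group $\mathbb Z\gamma'$ with $\gamma=a\gamma'$ and $x=b\gamma'$. We apply this four times.

1. Since $N$ is odd, the first relation gives $A=4\gamma_1$ and $W=(N-2)\gamma_1$. Then $2A+5W=(5N-2)\gamma_1$.
2. Since $5s-3(5N-2)=1$, the second gives $\gamma_1=s\gamma_2$ and $C=(5N-2)\gamma_2$.
3. The number $s'$ is odd and prime to $s$, and $3(5N-2)-5s'=4$. So the third gives $\gamma_2=s'\gamma_3$ and $C'=(5N-2)s\gamma_3$.
4. Now $A+C+C'=\big(4ss'+(5N-2)(s+s')\big)\gamma_3$, and the coefficient is $2$ modulo $3$. So the fourth gives $\gamma_3=3\gamma_4$.

Finally, $A+2W=2N\gamma_1=6Nss'\gamma_4$. ∎

Let $\alpha\in\Lambda$ represent $\gamma_4$, and put $d=6Nss'$. Then $\Lambda=\Lambda_0+\mathbb Z\alpha$ and $|\alpha|=|m_1|/d>0$. We are therefore in the setting of §5. The degree-$d$ elements of $\Sigma$ are exactly $m_1,\dots,m_5$, and $S_d\cong V$.

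### 6.2. The lattice points below $m_i$

Let $L=\mathbb ZB+\mathbb ZC+\mathbb ZC'$. Its elements are the vectors $v=xA+yC+zC'$ with $x,y,z\in\frac13\mathbb Z$ all congruent modulo $\mathbb Z$. For fixed $(x,y,z)$, equations (10) give
$$\iota(v):=\lim_{N\to\infty}18Nv=(18x+6y,\ 6z,\ 18x+6z,\ 6y,\ 3y+3z)\in\mathbb Z^5.\tag{11}$$
In particular,
$$\begin{aligned}\iota(A)&=(18,0,18,0,0),&\iota(B)&=(8,2,8,2,2),\\ \iota(C)&=(6,0,0,6,3),&\iota(C')&=(0,6,6,0,3).\end{aligned}$$
Also
$$18N(W_1,W_2,W_3,W_4)\to\big(\tfrac14,\tfrac{13}4,\tfrac14,\tfrac{13}4\big),\qquad W_5\to\tfrac12.\tag{12}$$
So $W$ and $W+A-B$ have positive coordinates. By (10), so do $A,C,C',B$.

Put $U=\{A,B,2B,C,C'\}$ and
$$u_1=A+C,\quad u_2=B+C',\quad u_3=A+C',\quad u_4=B+C,\quad u_5=C+C'.$$
Let $\Pi_i=\{v\in\Lambda:0\le v\le m_i\}\setminus\{0,m_i\}$.

**Lemma 10.**

(a) *If $v\in\Pi_i$, then $v\in L$, or $m_i-v\in L$, or $i=5$ and $v\in W+L$.*

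(b) *$\Pi_i\cap L=U\cup\{u_i\}$. The nonzero elements of $\Sigma$ that are at most $f$ are exactly those of $U$.*

(c) *If $v\in\Pi_5\cap(W+L)$, then $18Nv_2>1$ and $18Nv_4>1$.*

*Proof.* (a) Define a linear map $\psi:\mathbb R^5\to\mathbb R^2$ by $\psi(L)=0$, $\psi(m_1)=(1,0)$ and $\psi(W)=(0,-1)$. It maps $\Lambda$ onto $\mathbb Z^2$ with kernel $L$. By (10), the images of $m_1,\dots,m_5$ are
$$(1,0),\quad(1,1),\quad(-1,0),\quad(-1,1),\quad(0,-2).$$
Since $m_i\to e_i$, the norm of $\psi$ is bounded independently of $N$.

Any $v\in\Pi_i$ has the form $\lambda m_i+O(1/N)$ with $0\le\lambda\le1$. So the integer point $\psi(v)$ is within $O(1/N)$ of the fixed segment $[0,\psi(m_i)]$, and therefore lies on it. The only integer point interior to any of these five segments is $\psi(W)$, for $i=5$.

(b) Any four coordinates in (11) determine $(x,y,z)$. Consequently, a fixed bound on four coordinates of $Nv$, for $v\in L$, confines $(x,y,z)$ to a finite set independent of large $N$. We may therefore pass to the limit. Each $v\in\Pi_i\cap L$ satisfies $\iota(v)\ge0$, and its *excess set*
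$$E(v)=\{j:\iota(v)_j>F_j\}$$
is contained in $\{i\}$. Conversely, no $F_j$ is an integer, so $j\notin E(v)$ implies $v_j<f_j$.

Let $v\in\Pi_i\cap L$. By (11), $y,z\ge0$ and $y,z\ge-3x$. If $x<0$, the congruence condition forces $y,z\ge5/3$. Then $\{2,4\}\subseteq E(v)$, which is impossible. Hence $x,y,z\ge0$, and $v$ is a sum of copies of $A,B,C,C'$.

These four vectors have empty excess sets. Their ten pairwise sums are distinct, with the following excess sets.

| $v$ | $\iota(v)$ | $E(v)$ |
|---|---|---|
| $2B$ | $(16,4,16,4,4)$ | $\varnothing$ |
| $A+C$ | $(24,0,18,6,3)$ | $\{1\}$ |
| $B+C'$ | $(8,8,14,2,5)$ | $\{2\}$ |
| $A+C'$ | $(18,6,24,0,3)$ | $\{3\}$ |
| $B+C$ | $(14,2,8,8,5)$ | $\{4\}$ |
| $C+C'$ | $(6,6,6,6,6)$ | $\{5\}$ |
| $2A$ | $(36,0,36,0,0)$ | $\{1,3\}$ |
| $A+B$ | $(26,2,26,2,2)$ | $\{1,3\}$ |
| $2C$ | $(12,0,0,12,6)$ | $\{4,5\}$ |
| $2C'$ | $(0,12,12,0,6)$ | $\{2,5\}$ |

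Excess sets can only grow as summands are added. By the table, the only sums of three that could have excess set inside $\{i\}$ are $3B$, $2B+C$ and $2B+C'$. Their excess sets are $\{1,3,5\}$, $\{1,4,5\}$ and $\{2,3,5\}$. This proves $\Pi_i\cap L=U\cup\{u_i\}$.

The elements of $U$ are at most $f$. Conversely, suppose $0\ne v\in\Sigma$ and $v\le f$. Then $\psi(v)=O(1/N)$, so $v\in L$. Since $v$ lies in every $\Pi_i$, it lies in $U$.

(c) Write $v=W+u$ with $u\in L$. The first four coordinates of $Nu$ are bounded, so the finiteness argument in (b) applies to $u$. By (11) and (12), the limits of $18Nv_2$ and $18Nv_4$ lie in $\frac{13}4+2\mathbb Z$. They are nonnegative, hence at least $\frac54$. ∎

Let $\sim_i$ be the equivalence relation on $\Pi_i$ generated by

- $v\sim_i m_i-v$, and
- $v\sim_iv'\sim_iv''$ whenever $v,v',v''\in\Pi_i$ and $v+v'+v''=m_i$.

**Lemma 11.** *The restriction of $\sim_i$ to $U$ is generated by $B\sim_i2B$ together with the relations bearing the index $i$ in the list*
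$$A\sim_1C,\qquad B\sim_2C',\qquad A\sim_3C',\qquad B\sim_4C,\qquad C\sim_5C',\qquad A\sim_5B.$$

*Proof.* Apply $\psi$ to a triple with sum $m_i$. By Lemma 10(a), there are two types.

In the first type, two of the terms lie in $L$, and their sum lies in $\Pi_i\cap L$. The function $x+y+z$ equals $1$ on $A,B,C,C'$ and equals $2$ on $2B$ and $u_i$. So, by Lemma 10(b) and the table, the two terms are either $B,B$ or the two summands defining $u_i$. Both triples occur. They give $B\sim_i2B$ and the first five listed relations. For $i\le4$ there are no other triples.

In the second type, $i=5$, one term $u$ lies in $L$, and two terms lie in $W+L$. By Lemma 10(c), the second and fourth coordinates of $18Nu$ are less than $6.5-2$. So $u\notin\{C,C',C+C'\}$. Hence these three vectors and their complements in $m_5$ form a whole equivalence class. Finally,
$$m_5=A+W+W=B+W+(W+A-B)$$
gives $A\sim_5W\sim_5B$. ∎

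### 6.3. Counting relations

Every $t^{m_i}=t^At^{m_i-A}$ lies in $\mathfrak m^2$. So $(\mathfrak m^2)_d=S_d$ has dimension $2$. Since $J\subseteq\mathfrak n^2$, the number of minimal relations of degree $d$ is
$$\dim(J/\mathfrak nJ)_d=\dim(\mathfrak n^2/\mathfrak nJ)_d-2.\tag{13}$$

The ideal $\mathfrak n$ is generated by a regular sequence, so $\operatorname{Sym}_R^2\mathfrak n=\mathfrak n^2$. It follows that $\operatorname{Sym}^2_S\mathfrak m=\mathfrak n^2/\mathfrak nJ$. Thus, in any characteristic, the dual of $(\mathfrak n^2/\mathfrak nJ)_d$ is the space $\Phi$ of families of bilinear forms
$$\varphi:S_c\times S_{d-c}\to k\qquad(0<c<d)$$
satisfying $\varphi(a,b)=\varphi(b,a)$ and $\varphi(ab,b')=\varphi(a,bb')$ for homogeneous elements of $\mathfrak m$ of total degree $d$.

Such a family is determined by the functions
$$\varphi_i(v)=\varphi(t^v,t^{m_i-v}),\qquad v\in\Pi_i.$$
We claim that functions $\varphi_i:\Pi_i\to k$ arise from an element of $\Phi$ exactly when

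1. each $\varphi_i$ is constant on $\sim_i$-classes, and
2. for each $u\in U$ there is $\lambda_u\in V^*$ with $\varphi_i(u)=\lambda_u(t_i)$ for all $i$.

Condition 1 is symmetry and associativity on monomials. It remains to see when the values on monomials extend bilinearly.

Since $\deg\lfloor cD\rfloor+\deg\lfloor(d-c)D\rfloor\le1$, nonzero spaces $S_c$ and $S_{d-c}$ have dimensions $(1,1)$, $(1,2)$ or $(2,1)$. In the first case each degree contains just one element of $\Sigma$, so there is no condition.

In the second case, the elements of $\Sigma$ in the two degrees are a single vector $u$ and five vectors $v+e_i$ with $v\ge0$. Necessarily $u+v=f$. By Lemma 10(b), this case occurs exactly for $u\in U$. By (9), bilinearity is then condition 2. The third case follows by symmetry. This proves the claim.

Let $\nu$ be the total number of $\sim_i$-classes, over all $i$, that do not meet $U$. It depends only on $\Lambda$, and each such class contributes one free parameter to $\Phi$. The relations $B\sim_i2B$ force $\lambda_{2B}=\lambda_B$. By Lemma 11, $\dim\Phi=\nu+\dim\Psi$, where $\Psi\subseteq(V^*)^4$ is the solution space of
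$$\begin{aligned}\lambda_A(t_1)&=\lambda_C(t_1),&\lambda_B(t_2)&=\lambda_{C'}(t_2),&\lambda_A(t_3)&=\lambda_{C'}(t_3),\\ \lambda_B(t_4)&=\lambda_C(t_4),&\lambda_A(t_5)&=\lambda_B(t_5),&\lambda_C(t_5)&=\lambda_{C'}(t_5).\end{aligned}$$

Adding the same functional to all four unknowns accounts for two dimensions of $\Psi$. So by (13), the number of minimal relations is $\nu$ plus the dimension of the space of solutions with $\lambda_A=0$.

Identify $V$ with the polynomials of degree at most one in an affine coordinate $t$, so that $t_5=1$ and $t_i=t-p_i$ for $i\le4$. Set $\lambda_A=0$. The two equations at $t_5$ say that $\lambda_B(1)=0$ and $\lambda_C(1)=\lambda_{C'}(1)=:\xi$. The other four become
$$\lambda_C(t)=p_1\xi,\qquad\lambda_{C'}(t)=p_3\xi,\qquad\lambda_B(t)=(p_3-p_2)\xi=(p_1-p_4)\xi.$$
A solution is therefore determined by $\xi$, subject only to
$$(p_1+p_2-p_3-p_4)\,\xi=0.$$
The solution space has dimension $1$ if $p_1+p_2=p_3+p_4$, and dimension $0$ otherwise. This proves Theorem 4. ∎
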